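\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\ar}{a_{\mathrm r}}
\newcommand{\ac}{a_{\mathrm c}}
\newcommand{\gr}{g_{\mathrm r}}
\newcommand{\gc}{g_{\mathrm c}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title[Outliers for arbitrary sparsity and tails]{Extreme eigenvalues of random matrices with arbitrary sparsity and tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
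Let $M$ be a $p\times n$ matrix with i.i.d.\ entries whose law may depend on $n$ in any way, subject to a centering condition. We locate, to leading order, every eigenvalue of $MM^*$ on either side of the Marchenko--Pastur bulk. The locations solve one explicit equation, which involves only the large entries of $M$ and the norms of its truncated rows and columns. No moment, symmetry or regular variation hypothesis is made. For sparse heavy tailed matrices this replaces the dichotomy of Auffinger and Tang by a single formula, which includes the critical exponent, holds at every sparsity, and extends to Weibull tails. At logarithmic sparsity we find the limits of the largest and the smallest eigenvalue, for all aspect ratios and for a class of unbounded weights. Hermitian matrices are treated as well.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the eigenvalues that a sample covariance matrix has outside its bulk. Let $p=p(n)\le n$ satisfy
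\[
p/n\to\rho,\qquad 0<\rho\le 1,
\]
and let $M=[m_{ij}]$ be a $p\times n$ matrix of independent copies of a complex random variable $m$, whose law is allowed to change with $n$. Put $\Sigma=MM^*$. The example to keep in mind is the \emph{diluted model}
\[
m=xy,\qquad \Pro(y=1)=d/n=1-\Pro(y=0),\qquad 1\le d=d(n)\le n,
\]
where $x$ has a fixed law and is independent of $y$. Two things are known to push an eigenvalue of $\Sigma$ out of the bulk: a large entry, and a row or column of atypical length. We will show that, whatever the law of $m$, these two effects and their interaction account for all outliers.

So far the two effects have mostly been studied separately. Large entries were identified as the source of the top eigenvalues of heavy tailed matrices by Soshnikov \cite{Sos} and by Auffinger, Ben Arous and P\'ech\'e \cite{ABP}, and for band matrices by Benaych-Georges and P\'ech\'e \cite{BP}. Auffinger and Tang \cite{AT} considered the diluted model with $d=n^\mu$ and a tail $\Pro(|x|>r)$ that is regularly varying of index $-\alpha$. They proved that the top eigenvalues of $\Sigma$ are asymptotic to the squared top entries if $\alpha<2(1+\mu^{-1})$, and to $(1+\sqrt\rho)^2d$ if $\alpha>2(1+\mu^{-1})$. The critical exponent was reached by Diaconu \cite{Dia} for dense Wigner matrices. Y.~Han \cite{Han} then treated it for dense covariance matrices, band matrices, and diluted Wigner matrices with symmetric entries. His method requires $d$ to exceed every power of $\log n$.

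Atypical rows appear when $d=O(\log n)$. For diluted Wigner matrices with \emph{bounded} weights, the resulting outliers were located by Tikhomirov and Youssef \cite{TY} and by Alt, Ducatez and Knowles \cite{ADK}. Dumitriu, Wang, Wang and Zhu \cite{DWWZ} obtained the rectangular analogue for $d\asymp\log n$, again with bounded weights. Their description of the outliers to the left of the bulk needs two additional lower bounds on $d/\log n$, and they leave open whether other mechanisms operate when these fail. Singular vectors in this regime are studied in \cite{AW,DW}. For unbounded weights, the largest eigenvalue is understood when $d$ is constant and $x$ is of Weibull type \cite{GHN,HHan}, and when $d\gg\log n$ and $x$ is sub-Gaussian \cite{AB}. For a general law of $m$, Seginer \cite{Seg} determined $\E\|M\|$ up to a constant factor.

Theorem \ref{thm:main} below is sharp to leading order for a general law, and it covers all outliers at once. It therefore applies in the regimes just listed and in those between them. We do not obtain rates of convergence, which \cite{ADK,DWWZ} provide in their settings, and we do not discuss delocalization.

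We write $\lambda_l(A)$ for the $l$-th largest eigenvalue of a Hermitian matrix $A$, $\mathbf v_l(A)$ for a corresponding unit eigenvector, $N_-(A)$ for the number of negative eigenvalues, and $A_T$ for the principal submatrix indexed by $T$. The singular values of $M$ are $\sigma_1\ge\dots\ge\sigma_p$, and $m_{i_lj_l}$ is its $l$-th largest entry in modulus. Let $V$ be the disjoint union of the row and column indices, viewed as the vertex set of a complete bipartite graph. For a $p\times n$ matrix $A$, the bold letter denotes the Hermitian matrix
$\mathbf A=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$
indexed by $V$. Thus $\lambda_l(\bM)=\sigma_l$ for $l\le p$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one.

Section \ref{sec2} contains the statements. The tools are developed in Section \ref{sec3} and the theorems are proved in Section \ref{sec4}. Section \ref{sec5} deals with Hermitian matrices.

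\section{Main results}\label{sec2}

We measure singular values in units of a deterministic scale $b=b(n)>0$ such that
\begin{align}
\Pro\Big(\sum_{j=1}^n|m_{1j}|^2>b^2\Big)&=O(1/n),\label{A1}\tag{A1}\\
n\,\big|\E\, m\one_{\{|m|\le b\}}\big|&=o(b).\label{A2}\tag{A2}
\end{align}
Condition \eqref{A1} does not restrict the law. Since the rows are independent, it holds as soon as the probability that all rows have norm at most $b$ is bounded away from zero. In particular, it holds if $b$ is at least a fixed quantile of $\|M\|$. Condition \eqref{A2} is the centering, and it is automatic for symmetric laws.

Choose any sequence $\delta=\delta(n)\to0$ with $\delta\ge(\log n)^{-1/3}$, and split $M=\hat M+M'$, where $\hat M=[m_{ij}\one_{\{|m_{ij}|\le\delta b\}}]$. For $v\in V$ let
\[
D_v=\sum_{w}|\hat\bM_{vw}|^2,\qquad a_v=\E D_v .
\]
Then $a_v$ equals $\ar=n\E|m|^2\one_{\{|m|\le\delta b\}}$ for a row and $\ac=(p/n)\ar$ for a column. The edges of the bulk of singular values are $z_\pm=\sqrt{\ar}\pm\sqrt{\ac}$. For $z\in(0,z_-)\cup(z_+,\infty)$, let $t=t(z)$ be the root of larger modulus of
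\begin{equation}\label{eq:t}
(t+\ar)(t+\ac)=z^2t,\qquad\text{and set}\qquad \gr(z)=\frac z{t+\ac},\quad \gc(z)=\frac z{t+\ar}.
\end{equation}
The functions $\gr,\gc$ are the classical Stieltjes transforms $\int(z-s)^{-1}\nu(ds)$ of the two symmetrized Marchenko--Pastur laws. These are probability measures on $\{0\}\cup\pm[z_-,z_+]$. Put $(g_v,h_v)=(\gr,\gc)$ if $v$ is a row and $(g_v,h_v)=(\gc,\gr)$ if $v$ is a column. By \eqref{eq:t},
\begin{equation}\label{eq:ident}
g_vh_v=\frac1t,\qquad z-h_va_v=\frac1{g_v}=th_v .
\end{equation}

The outliers are governed by the \emph{effective matrix}
\[
K(z)=\bM'+\diag\big(h_v(z)D_v\big)_{v\in V}.
\]
Each $h_v$ is decreasing, so $z-\lambda_l(K(z))$ increases with slope at least one on each of the two intervals. Define
\[
\zeta_l^+=\sup\{z>z_+:\lambda_l(K(z))\ge z\},\qquad
\zeta_l^-=\sup\{0<z<z_-:\lambda_l(K(z))\ge z\},
\]
with $\zeta_l^+=z_+$, respectively $\zeta_l^-=0$, if the set is empty. So $\zeta_l^\pm$ is the solution of $\lambda_l(K(z))=z$ in the corresponding interval whenever there is one.

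For $\Delta>0$, call an index $l<p$ \emph{$\Delta$-isolated} if $\zeta_l^+\le b/\Delta$ and both $\zeta^+_{l-1}-\zeta^+_l$ and $\zeta^+_l-\zeta^+_{l+1}$ are at least $\Delta b$, where $\zeta_0^+=\infty$. We will see that $\zeta_l^+$ is then a simple eigenvalue of $K(\zeta_l^+)$. Let $\phi_l$ be its eigenvector, normalized by $\langle\phi_l,(I-\partial_zK(\zeta_l^+))\phi_l\rangle=1$.

\begin{theorem}\label{thm:main}
Assume \eqref{A1} and \eqref{A2}. Then, as $n\to\infty$,
\[
\max_{1\le l\le p}\frac{|\sigma_l\vee z_+-\zeta_l^+|}{b+\zeta_l^+}\toP0,
\qquad
\max_{1\le l\le p}\frac{|\sigma_l\wedge z_--\zeta_l^-|}{b}\toP0 .
\]
For $l=o(n)$ one may replace $\sigma_l\vee z_+$ by $\sigma_l$, and for $p-l=o(n)$ one may replace $\sigma_l\wedge z_-$ by $\sigma_l$. Moreover, for each fixed $\Delta>0$, uniformly over the $\Delta$-isolated indices $l$,
\[
\max_{1\le i\le p}\Big|\,|\mathbf v_l(\Sigma)(i)|^2-2|\phi_l(i)|^2\Big|\toP0 .
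\]
\end{theorem}

\begin{rem}
W.h.p.\ the nonzero entries of $M'$ form a forest with $o(n)$ edges (Lemma \ref{lem:large}), so $\det(z-K(z))$ factors over trees. By \eqref{eq:ident}, a single vertex $v$ and a single edge $\{i,j\}$ give the equations
\[
t(z)=D_v-a_v,\qquad\qquad (t-D_i+\ar)(t-D_j+\ac)=t\,|m_{ij}|^2 .
\]
The first is the relation of \cite{ADK,DWWZ,TY}. The second, when $D_i=\ar$ and $D_j=\ac$, is the finite rank relation behind \cite{Dia,Han}. Equations of this type for a single defect go back to the physics literature \cite{SC}, and one appears in the rate function of \cite{AB}.
\end{rem}

For the diluted model the equation can be solved. Let
\[
F(t)=\frac{(1+t)(\rho+t)}t,\qquad\text{so that}\quad F(\pm\sqrt\rho)=(1\pm\sqrt\rho)^2 .
\]
In the next theorem only the largest entries matter, at every sparsity.

\begin{theorem}\label{thm:heavy}
Consider the diluted model with any $1\le d\le n$, $\E x=0$ and $\E|x|^2=1$. Suppose that, as $r\to\infty$, either
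\begin{enumerate}[\normalfont(i)]
\item $\Pro(|x|>r)$ is regularly varying of index $-\alpha$, where $\alpha\ge2$, or
\item $-\log\Pro(|x|>r)\sim c_0r^\beta$, where $c_0>0$ and $0<\beta<2$.
\end{enumerate}
Let $t_l=|m_{i_lj_l}|^2/d$. Then for each fixed $l\ge1$,
\[
\frac{\lambda_l(\Sigma)}{d\,F(t_l\vee\sqrt\rho)}\toP1 .
\]
In case {\normalfont(i)} we also have, for every $\epsilon>0$,
\[
\Big(|\mathbf v_l(\Sigma)(i_l)|^2-\frac{t_l^2-\rho}{t_l(t_l+\rho)}\Big)\one_{\{t_l>\sqrt\rho+\epsilon\}}\toP0 .
\]
\end{theorem}

\begin{rem}
For $d=n^\mu$, the two regimes of \cite{AT} correspond to $t_l\to\infty$ and $t_l\to0$. Suppose instead that $\alpha=2(1+\mu^{-1})$ and $r^\alpha\Pro(|x|>r)\to c\in(0,\infty)$. Then the points $t_l$ converge to a Poisson process with mean $\rho c\,t^{-\alpha/2}$ on $(t,\infty)$. Hence
\[
\Pro\big(\lambda_1(\Sigma)\le dF(t)\big)\to\exp(-\rho c\,t^{-\alpha/2}),\qquad t>\sqrt\rho,
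\]
and the limit law has an atom at the bulk edge. In case (ii), $|m_{i_lj_l}|\sim(\log(nd)/c_0)^{1/\beta}$ in probability. This gives a sharp threshold: $\lambda_1(\Sigma)/d\to(1+\sqrt\rho)^2$ in probability if and only if
\[
\liminf_{n\to\infty}\frac d{(\log n)^{2/\beta}}\ge\rho^{-1/2}c_0^{-2/\beta}.
\]
\end{rem}

For tails lighter than Gaussian, the transition takes place at $d\asymp\log n$ and only the norms matter. Let $\tau_v=d^{-1}\sum_w(|\bM_{vw}|^2-\E|\bM_{vw}|^2)$. Write $\tau_l^+$ for the $l$-th largest $\tau_v$ among all $v\in V$, and $\tau_l^-$ for the $l$-th smallest among the rows.

\begin{theorem}\label{thm:light}
Let $d/\log n\to\kappa\in(0,\infty)$. Consider the diluted model with $\E x=0$, $\E|x|^2=1$ and $\E e^{s|x|^2}<\infty$ for all $s$. Alternatively, let $m=y-d/n$ and put $x=1$. Then, uniformly in $1\le l\le p$,
\begin{align*}
\frac{\lambda_l(\Sigma)}d\vee(1+\sqrt\rho)^2-F(\tau_l^+\vee\sqrt\rho)&\toP0,\\
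\frac{\lambda_{p+1-l}(\Sigma)}d\wedge(1-\sqrt\rho)^2-F\big(\tau_l^-\wedge(-\sqrt\rho)\big)&\toP0 .
\end{align*}
If $J(t)=\sup_{s\in\mathbb R}\{s(1+t)+1-\E e^{s|x|^2}\}$ and $[t_-,t_+]=\{t:\kappa J(t)\le1\}$, then
\[
\frac{\lambda_1(\Sigma)}d\toP F(t_+\vee\sqrt\rho),\qquad
\frac{\lambda_p(\Sigma)}d\toP F\big(t_-\wedge(-\sqrt\rho)\big).
\]
\end{theorem}

\begin{rem}
The choice $m=y-d/n$ is the centered bipartite Erd\H os--R\'enyi graph of \cite{DWWZ}. The theorem shows that, for all $\kappa$ and $\rho$, short rows are the only source of left outliers.
\end{rem}

\section{Some preparatory lemmas}\label{sec3}

Theorem \ref{thm:main} is invariant under scaling. In this section and in Section \ref{sec:pfmain} we therefore assume \eqref{A1} and \eqref{A2} with $b=1$. Inequalities are claimed for large $n$. The constants $C,c>0$ may depend on fixed parameters such as $\epsilon$ and $\eta$.

\subsection{Results on the norms of rows and columns}
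Condition \eqref{A1} by itself makes atypical rows polynomially rare.

\begin{lem}\label{lem:rows}\leavevmode
\begin{enumerate}[\normalfont(a)]
\item We have $\ar\le4$ and $q:=n\Pro(|m|>\delta)\to0$. W.h.p.\ $\max_vD_v\le4$.
\item For each $\eta\in(0,1)$ there is $c>0$ such that for all $v\in V$,
\[
\Pro(|D_v-a_v|>\eta)\le n^{-c},\qquad\Pro\Big(\sum_w|\bM'_{vw}|^2>\eta\Big)\le n^{-c}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_j=|m_{1j}|^2\wedge1$. We begin with an argument of Hoffmann-J\o rgensen type. Read the $Y_j$ in order, and close a block whenever its sum exceeds $1$. A block has sum at most $2$, so a total above $2k$ requires $k$ closed blocks. By \eqref{A1} and the strong Markov property,
\[
\Pro\Big(\sum_jY_j>2k\Big)\le(C/n)^k .
\]
Columns have fewer entries than rows, so the case $k=2$ gives $\max_vD_v\le4$ w.h.p. With $s=\frac14\log n$ we also get $\E e^{s\sum_jY_j}\le\sum_{k\ge0}e^{2s(k+1)}(C/n)^k\le e^{3s}$. Hence
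\[
n\,\E(e^{sY_1}-1)\le n(e^{3s/n}-1)\le4s .
\]
It follows that $\ar\le4$ and $q\le4s/(e^{s\delta^2}-1)\to0$.

Let $Z$ be a sum of at most $n$ independent copies of a variable $Y'$ with $0\le Y'\le Y_1$. For $|r|\le1$ and $\xi\ge0$ we have $e^{r\xi}-1-r\xi\le r^2(e^\xi-1)$. Therefore $\E e^{rs(Z-\E Z)}\le e^{4r^2s}$, and the choice $r=\pm\eta/8$ yields
\[
\Pro(|Z-\E Z|>\eta)\le2n^{-\eta^2/64}.
\]
Part (b) follows by taking $Y'=Y_1\one_{\{|m_{11}|\le\delta\}}$ and then $Y'=Y_1\one_{\{|m_{11}|>\delta\}}$. In the second case $\E Z\le q\to0$.
\end{proof}

\subsection{Results on the large entries}
If a Hermitian matrix $A$ is supported on the edges of a forest, then
\begin{equation}\label{eq:forest}
\|A\|\le2\max_v\Big(\sum_w|A_{vw}|^2\Big)^{1/2}.
\end{equation}
To see this, root each tree and write $A=A_0+A_0^*$, where $A_0$ keeps the entries from parent to child. The rows of $A_0$ have disjoint supports, so $\|A_0\|$ is their largest norm.

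Let $G$ be the graph on $V$ formed by the nonzero entries of $M'$. Given $\eta\in(0,1)$, let $U$ consist of the vertices $v$ with $\sum_w|\bM'_{vw}|^2>\eta$, together with their neighbors in $G$.

\begin{lem}\label{lem:large}
W.h.p.\ $G$ is a forest with $o(n)$ edges, $|U|\le n^{1-c}$, and $\|\bM'-\bM'_T\oplus0\|\le2\sqrt\eta$ for every $T\supseteq U$.
\end{lem}

\begin{proof}
The expected number of edges is $pq=o(n)$, and the expected number of cycles is at most $\sum_{k\ge3}q^k\to0$. A given degree is at least $k$ with probability at most $q^k$, so w.h.p.\ all degrees are at most $\log n$. Lemma \ref{lem:rows}(b) and Markov's inequality now bound $|U|$. If an edge of $G$ is not contained in $T$, both of its endpoints satisfy $\sum_w|\bM'_{vw}|^2\le\eta$. The last claim thus follows from \eqref{eq:forest}.
\end{proof}

Next we make the small entries independent of the large ones by resampling, as in \cite{Han}.

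\begin{lem}\label{lem:S}
There is a $p\times n$ matrix $S$, independent of $M'$, with i.i.d.\ centered entries, such that
\[
|S_{ij}|\le2\delta,\qquad n\E|S_{11}|^2=\ar+o(1),\qquad\|S-\hat M\|\toP0 .
\]
Put $R_v=\sum_w|\bS_{vw}|^2$. Then $\max_v|R_v-D_v|\toP0$. For each $\eta\in(0,1)$ we have $\Pro(|R_v-a_v|>\eta)\le n^{-c}$ and, with $W=\{w:|R_w-a_w|>\eta/2\}$,
\begin{equation}\label{eq:few}
\max_v\sum_{w\in U\cup W}|\bS_{vw}|^2\toP0 .
\end{equation}
\end{lem}

\begin{proof}
We use Chernoff's bound in the following form. If $Z_j\in[0,4\delta^2]$ are independent and $\sum_j\E Z_j\le Cn^{-c}$, then for fixed $\epsilon>0$,
\begin{equation}\label{eq:chernoff}
\Pro\Big(\sum_jZ_j\ge\epsilon\Big)\le(eCn^{-c}/\epsilon)^{\epsilon/(4\delta^2)}\le n^{-4}.
\end{equation}

Let $m^\circ$ have the law of $m$ conditioned on $|m|\le\delta$. Form $M^\circ$ from $M$ by replacing every entry of modulus greater than $\delta$ with a fresh copy of $m^\circ$. Then $M^\circ$ has i.i.d.\ entries and is independent of $M'$. Set $S=M^\circ-\E M^\circ$. By \eqref{A2},
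\[
\|\E M^\circ\|\le n|\E m^\circ|\le\frac{o(1)+q}{1-q/n}\to0 ,
\]
and the claims on the entries of $S$ follow. The matrix $M^\circ-\hat M$ is supported on $G$, and its squared row and column norms have mean at most $q\E|m^\circ|^2=O(1/n)$. By \eqref{eq:chernoff} and \eqref{eq:forest}, its norm tends to zero in probability. So $\|S-\hat M\|\toP0$. Since $|\sqrt{R_v}-\sqrt{D_v}|\le\|S-\hat M\|$, we also get $\max_v|R_v-D_v|\toP0$.

A row or column of $M^\circ$ is distributed as the same row or column of $\hat M$, conditioned on an event of probability at least $1-q$. Centering changes its norm by a deterministic $o(1)$. The tail bound for $R_v$ therefore follows from Lemma \ref{lem:rows}(b).

For the sum over $U$ in \eqref{eq:few}, condition on $M'$ and apply \eqref{eq:chernoff} and Lemma \ref{lem:large}. For the sum over $W$, fix $v$ and let $Z_w=|\bS_{vw}|^2\one_{\{w\in W\}}$. As $w$ ranges over the side opposite to $v$, these variables are independent. Since $R_w-|\bS_{vw}|^2$ is independent of $\bS_{vw}$,
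\[
\E Z_w\le\E|S_{11}|^2\;\Pro\big(\big|R_w-|\bS_{vw}|^2-a_w\big|>\eta/3\big)\le Cn^{-1-c}.
\]
Now apply \eqref{eq:chernoff} and take a union bound over $v$.
\end{proof}

\subsection{An Ihara--Bass formula with signed weights}
For $u\in\mathbb R^V$, define a nonbacktracking matrix $B(u)$, indexed by the oriented edges of the complete bipartite graph, by
\[
B(u)_{(v,w),(v',w')}=\one_{\{v'=w\}}\one_{\{w'\ne v\}}\,u_w\bS_{ww'} .
\]
Suppose that $0<|u_v|\le L$ for all $v$, where $L$ is fixed. Let $f_{vw}=1-u_vu_w|\bS_{vw}|^2\ge1/2$, and define a Hermitian matrix $H(u)$ on $V$ by
\[
H(u)_{vv}=\frac1{u_v}+\sum_w\frac{u_w|\bS_{vw}|^2}{f_{vw}},\qquad H(u)_{vw}=-\frac{\bS_{vw}}{f_{vw}}\quad(v\ne w).
\]
Bounding the norm by the largest absolute row sum gives
\begin{equation}\label{eq:Happrox}
\Big\|H(u)-\diag\Big(\frac1{u_v}+\sum_wu_w|\bS_{vw}|^2\Big)+\bS\Big\|\le C\delta\max_vR_v .
\end{equation}
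The next lemma is a variant of the weighted Ihara--Bass formula of \cite{WF} and \cite[Lemma 4.1]{BBK}, combined with the continuity argument of \cite{BBK}. What matters for us is that $u$ may depend on the vertex and take both signs.

\begin{lem}\label{lem:IB}
If $B(u)$ has spectral radius less than $1$, then $H(u)$ is invertible and $N_-(H(u))=\#\{v:u_v<0\}$.
\end{lem}

\begin{proof}
Suppose that $H(u)\psi=0$ with $\psi\ne0$. Set $\xi_{(v,w)}=(\psi_w-u_w\bS_{wv}\psi_v)/f_{vw}$. Direct substitution gives
\[
\xi_{(v,w)}+u_w\bS_{wv}\xi_{(w,v)}=\psi_w,\qquad
\sum_{w'}\bS_{ww'}\xi_{(w,w')}=\frac{\psi_w}{u_w}-(H(u)\psi)_w=\frac{\psi_w}{u_w}.
\]
The first identity shows that $\xi\ne0$, and together they give $B(u)\xi=\xi$. This contradicts the hypothesis. Since $B(su)=sB(u)$, the same argument shows that $H(su)$ is invertible for all $0<s\le1$. Its number of negative eigenvalues is thus constant in $s$. Finally, $sH(su)\to\diag(1/u_v)$ as $s\to0$.
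\end{proof}

\subsection{A trace bound for degree dependent weights}
For $0<\epsilon\le1/8$ let
\[
\mathcal Z_\epsilon=\{z\in[\epsilon,2/\epsilon]:\operatorname{dist}(z,[z_-,z_+])\ge\epsilon\}.
\]
On this set $|t|\ge\frac12|z^2-\ar-\ac|\ge\sqrt{\ar\ac}+\epsilon^2/2$. Using also the integral representation of $g_v$, \eqref{eq:ident} and $\ar\le4$, we get
\begin{equation}\label{eq:gbounds}
\frac\epsilon6\le|g_v|\le\frac1\epsilon,\qquad\sqrt{\ar\ac}\,|\gr\gc|\le\frac4{4+\epsilon^2/2}<1 .
\end{equation}

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$, equals $1$ outside $(-1,1)$, and satisfies $\|\chi^{(j)}\|_\infty\le(8j^2)^j$ for $j\ge1$. One such function is the convolution of $\one_{\{|\cdot|\ge3/4\}}$ with the uniform laws on $[-1/(8i^2),1/(8i^2)]$, $i\ge1$.

Fix $0<\eta\le\epsilon$ and let $L=1/\eta$. Given $z\in\mathcal Z_\epsilon$, a set $U_0\subseteq V$ and a sign, define
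\begin{equation}\label{eq:u}
u_v=\varphi_v(R_v),\qquad
\varphi_v(\xi)=\begin{cases}\pm L,&v\in U_0,\\ g_v+(\pm L-g_v)\,\chi\big((\xi-a_v)/\eta\big),&v\notin U_0.\end{cases}
\end{equation}
Then $|\varphi_v|\le L$ and $|\varphi_v^{(j)}|\le(Cj^2)^j$. Typical vertices receive the weight $g_v$, and atypical ones receive a very large weight of the chosen sign.

\begin{prop}\label{prop:trace}
Fix $\epsilon,\eta$ as above and $c>0$. For large $n$, uniformly over $z\in\mathcal Z_\epsilon$, both signs, and deterministic sets $U_0$ with $|U_0|\le2n^{1-c}$, the spectral radius of $B(u)$ is less than $1$ with probability at least $1-n^{-2}$.
\end{prop}

\begin{proof}
Write $B=B(u)$. It suffices to find $k$ with $\E\Tr B^kB^{*k}\le n^{-2}$. The reduction of walks in Step 1 follows \cite{BBK}, where it is traced back to Friedman. The new difficulty is that $u$ depends on $S$, so that walks with a simple edge no longer have mean zero. Step 2 handles this.

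\smallskip\noindent\emph{Step 1: chains.}
For a nonbacktracking walk $\pi=(v_0,\dots,v_k)$ put $X(\pi)=\prod_{i<k}u_{v_i}\bS_{v_iv_{i+1}}$. Expanding the trace gives
\begin{equation}\label{eq:expand}
\E\Tr B^kB^{*k}\le n\sum_{\pi,\pi'}\big|\E X(\pi)\overline{X(\pi')}\big|,
\end{equation}
where $\pi$ and $\pi'$ have the same first vertex and the same last vertex. The factor $n$ accounts for the tail of the oriented edge that precedes $v_0$.

Let $\Gamma$ be the graph traced by $\pi$ and $\pi'$. Call a vertex of $\Gamma$ \emph{special} if it is the first or last vertex or has degree at least $3$. The other vertices are \emph{ordinary}, and they have degree exactly $2$. So $\Gamma$ splits into $r$ \emph{chains}, that is, paths or cycles with special ends and ordinary interior. A walk that enters a chain must run through all of it. Let chain $i$ have $\ell_i$ edges and be traversed $\nu_i$ times in total, and put $\nu=\sum_i\nu_i$. Then
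\[
\sum_i\ell_i\nu_i=2k,\qquad r\le\nu\le2k .
\]
The degrees of the special vertices add up to $2r$. If there are $r_0$ of them, then $2r\ge3r_0-4$. Hence $r_0-r\le(4-r)/3$ and $r_0\le2r$.

The \emph{shape} of $(\pi,\pi')$ is its class under relabeling of the rows and of the columns. It is determined by the side of $v_0$, the lengths of the chains, their ends among the special vertices, and the sequence of $\nu$ oriented chains followed by $\pi$ and then by $\pi'$. For given $r$ and $\nu$, the number of shapes is therefore at most
\begin{equation}\label{eq:shapes}
2(2k)^r(2r)^{2r}(2r)^\nu\le(Ck^3)^r(2r)^\nu .
\end{equation}

\smallskip\noindent\emph{Step 2: one pair of walks.}
The product $X(\pi)\overline{X(\pi')}$ is a monomial in the entries $S_e$, $e\in\Gamma$, and their conjugates, multiplied by
\[
\Phi=\prod_{v\in\Gamma}\varphi_v(R_v)^{n_v},
\]
where $n_v$ is the number of steps that leave $v$. An ordinary vertex of chain $i$ has $n_v=\nu_i$, and the $n_v$ of the special vertices add up to $\nu$.

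Let $\mathcal E_1$ be the set of edges traversed exactly once, and let $\Theta_e$ be the operation of setting $S_e=0$. Since $\E S_e=0$, the expectation does not change if $\Phi$ is replaced by $\prod_{e\in\mathcal E_1}(1-\Theta_e)\Phi$. Now $\Phi$ is a smooth function of the variables $|S_e|^2$. The iterated difference is thus the integral of $\prod_{e\in\mathcal E_1}\partial_e\Phi$ over the box $\prod_{e\in\mathcal E_1}[0,|S_e|^2]$, where $\partial_e=\partial_{R_v}+\partial_{R_w}$ for $e=\{v,w\}$. This derivative is a sum of $2^{|\mathcal E_1|}$ terms $\prod_v(\varphi_v^{n_v})^{(j_v)}$, in which $j_v$ is at most the number of edges of $\mathcal E_1$ at $v$. We bound the factors as follows.
\begin{itemize}
\item At a special vertex, Leibniz' rule gives the bound $L^{n_v}(Ck^3)^{\deg v}$. The special vertices together contribute at most $L^\nu(Ck^3)^{2r}$.
\item At an ordinary vertex with $\nu_i\ne2$, the factor is at most $C^{\nu_i}$. Indeed, $j_v\le2$ if $\nu_i=1$, and $j_v=0$ otherwise.
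\item At an ordinary vertex with $\nu_i=2$, the factor is $u_v^2$. Let $R_v^\Gamma$ be $R_v$ with the two edges of $\Gamma$ at $v$ left out. Put $\bar u_v=|g_v|$ if $v\notin U_0$ and $|R_v^\Gamma-a_v|\le\eta/4$, and $\bar u_v=L$ otherwise. Since $|R_v-R_v^\Gamma|\le8\delta^2$, we have $u_v^2\le\bar u_v^2$.
\end{itemize}
The variables $\bar u_v$ do not depend on the entries in $\Gamma$. Those attached to rows are independent of each other, and so are those attached to columns. By the Cauchy--Schwarz inequality and Lemma \ref{lem:S},
\begin{equation}\label{eq:CS}
\E\prod_v\bar u_v^2\le\prod_v(\E\bar u_v^4)^{1/2}\le\prod_v\omega_v,
\end{equation}
where $\omega_v=L^2$ on $U_0$ and $\omega_v=(1+o(1))g_v^2$ elsewhere, uniformly in $\Gamma$.

It remains to integrate the entries in $\Gamma$. Let $\mathsf s=\E|S_{11}|^2\le5/n$. An edge of chain $i$ contributes $2\E|S_{11}|^3$ if $\nu_i=1$, and $\E|S_{11}|^{\nu_i}$ otherwise. This equals $\mathsf s$ if $\nu_i=2$, and it is at most $\mathsf s\,(C\delta^{1/3})^{\nu_i}$ if $\nu_i\ne2$.

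\smallskip\noindent\emph{Step 3: summation.}
Fix a shape and sum over the labels of the ordinary vertices, dropping the constraint that they be distinct. Assign the factor $L^{\nu_i}$ of $L^\nu$ to chain $i$. The sum of $\omega_v$ is $(1+o(1))p\gr^2$ over the rows and $(1+o(1))n\gc^2$ over the columns. By \eqref{eq:gbounds} there is a constant $\gamma\in(\frac12,1)$ such that
\[
(1+o(1))\sqrt{pn}\,|\gr\gc|\,\mathsf s\le\gamma .
\]
Rows and columns alternate along a chain. So a chain with $\nu_i=2$ contributes at most $Cn^{-1}\gamma^{\ell_i}$. A chain with $\nu_i\ne2$ contributes at most $n^{-1}(C\delta^{1/3})^{\ell_i\nu_i}$. With $\theta=C'\delta^{1/3}\le1$ for a suitable constant $C'$, both bounds are at most
\[
Cn^{-1}\gamma^{\ell_i\nu_i/2}\theta^{\nu_i-2}.
\]
The special vertices have at most $n^{r_0}$ labelings. One shape therefore contributes at most
\[
n^{r_0-r}(Ck^6)^r\gamma^k\theta^{\nu-2r}\le n^{4/3}\gamma^k\big(Ck^6\theta^{-2}n^{-1/3}\big)^r\theta^\nu
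\]
to the sum in \eqref{eq:expand}. By \eqref{eq:shapes} and the inequality $(2r\theta)^\nu\le e^{2r\theta\nu}\le e^{4kr\theta}$,
\[
\E\Tr B^kB^{*k}\le n^{7/3}\gamma^k\sum_{r,\nu=1}^{2k}\big(Ck^9\theta^{-2}e^{4k\theta}n^{-1/3}\big)^r .
\]
Take $k=\lceil5\log n/\log(1/\gamma)\rceil$. Since $\theta\to0$ and $\theta^{-2}\le\log n$, the bracket is $n^{-1/3+o(1)}$. The right side is then at most $4k^2n^{7/3-5}\le n^{-2}$.
\end{proof}

\subsection{Perturbation of eigenvalues}
Besides Weyl's inequalities we need two standard facts about Hermitian matrices. The first is $N_-(A+A')\le N_-(A)+N_-(A')$. The second follows from a Schur complement: if $\lambda_l(A)$ is at distance at least $\Delta$ from the other eigenvalues of $A$ and $\|E\|\le\Delta/4$, then
\begin{equation}\label{eq:pert}
\big|\lambda_l(A+E)-\lambda_l(A)-\langle\mathbf v_l(A),E\mathbf v_l(A)\rangle\big|\le2\|E\|^2/\Delta .
\end{equation}

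\subsection{The bulk}

\begin{lem}\label{lem:MP}
If $l=o(n)$ and $\epsilon>0$, then w.h.p.\ $\sigma_l\ge z_+-\epsilon$ and $\sigma_{p+1-l}\le z_-+\epsilon$.
\end{lem}

\begin{proof}
We may assume that $\ar$ converges to some $a\in[0,4]$. If $a>0$, we use the Marchenko--Pastur theorem for triangular arrays of independent centered entries with common variance that satisfy Lindeberg's condition \cite[Theorem 3.10]{BS}. The condition holds for $S$ because $|S_{ij}|\le2\delta\to0$. So the empirical law of the singular values of $S$ converges to a law whose support is $[\lim z_-,\lim z_+]$. If $a=0$ the same is true, because $p^{-1}\E\Tr SS^*\to0$. By Lemmas \ref{lem:large} and \ref{lem:S}, $M-S$ is the sum of a matrix of rank $o(n)$ and a matrix of norm $o(1)$. Hence the singular values of $M$ have the same limit law.
\end{proof}

\section{Proofs of the main theorems}\label{sec4}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

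\subsubsection{Outline}
The matrices $z-\bM$ and $z-K(z)$ differ by $\diag(h_vD_v)-\hat\bM$, which is not small. For the weights \eqref{eq:u}, however, this difference is close to $H(u)-\diag(1/u_v)$, and we know the inertia of $H(u)$. At typical vertices $1/u_v$ cancels the diagonal of $z-K(z)$, and at atypical ones it is negligible. The sign $+$ in \eqref{eq:u} then bounds all eigenvalues from above, and the sign $-$ bounds them from below. No approximate eigenvectors are needed. Upper bounds of this kind with a constant positive weight are used in \cite{ADK,BBK}. Letting the weight vary is suggested by Lehner's formula for the norm of free operators \cite{Leh}.

\subsubsection{Eigenvalues}
With the eigenvectors in mind, we include a perturbation $E=s\,\mathbf e_o\mathbf e_o^*$, where $s\in\mathbb R$ and $\mathbf e_o$ is the basis vector of a vertex $o\in V$.

\begin{prop}\label{prop:compare}
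Fix $0<\epsilon\le1/8$ and a deterministic sequence $z\in\mathcal Z_\epsilon$. W.h.p., for all such $E$ and all $l$,
\begin{align*}
\lambda_l(K(z)+E)\le z\ &\Longrightarrow\ \lambda_l(\bM+E)\le z+\epsilon,\\
\lambda_l(K(z)+E)\ge z\ &\Longrightarrow\ \lambda_l(\bM+E)\ge z-\epsilon .
\end{align*}
Moreover, $\|\hat M\|\le10$ w.h.p.
\end{prop}

\begin{proof}
Choose $\eta$ so small that $\eta':=2\sqrt\eta+2\eta/\epsilon<\epsilon/4$. Put
\[
A=z-\bM-E,\qquad Q=z-K(z)-E,\qquad T=U\cup\{o\}\cup\{v:|R_v-a_v|\ge\eta\}.
\]
For $v\notin T$, \eqref{eq:ident} gives $Q_{vv}=1/g_v-h_v(D_v-a_v)$. By Lemmas \ref{lem:large} and \ref{lem:S}, w.h.p.\ for all $E$,
\begin{equation}\label{eq:Q}
\big\|Q-Q_T\oplus\diag(1/g_v)_{v\notin T}\big\|\le\eta' .
\end{equation}

Define $u$ by \eqref{eq:u} with $U_0=U\cup\{o\}$. The set $U$ is independent of $S$. By Proposition \ref{prop:trace} and a union bound, w.h.p.\ $B(u)$ has spectral radius less than $1$ for all $o$ and both signs. If some $u_v$ vanish, replace them by nonzero numbers so small that this remains true. We then have
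\[
u_v=\pm1/\eta\ \text{ for }v\in T,\qquad\pm(u_v-g_v)\ge0\ \text{ for all }v,
\]
and Lemma \ref{lem:IB} applies. Also $u_w=g_w$ outside $U\cup W\cup\{o\}$. So Lemma \ref{lem:S} shows that $\sum_wu_w|\bS_{vw}|^2-h_vD_v\toP0$, uniformly in $v$ and $o$. Since $A-Q=\diag(h_vD_v)-\hat\bM$, it follows from \eqref{eq:Happrox} that w.h.p.
\begin{equation}\label{eq:AQ}
\big\|A-Q-H(u)+\diag(1/u_v)\big\|\le\eta' .
\end{equation}

Take the sign $+$, and let $N_0=\#\{v\notin T:g_v<0\}$. As $|1/g_v|\ge\epsilon>\eta'$, \eqref{eq:Q} implies
\begin{equation}\label{eq:count}
N_-(Q_T+\eta')+N_0\le N_-(Q).
\end{equation}
On the other hand, $1/u_v=\eta\le\eta'$ on $T$, so \eqref{eq:Q} and \eqref{eq:AQ} give
\[
A+\epsilon\ \succeq\ H(u)+(Q_T+\eta')\oplus\diag\Big(\frac1{g_v}-\frac1{u_v}\Big)_{v\notin T}.
\]
Recall that $u_v\ge g_v$. The number of negative eigenvalues of $H(u)$ is thus the number of $v\notin T$ with $g_v\le u_v<0$. The entry $1/g_v-1/u_v$ is negative exactly when $g_v<0<u_v$. These two counts add up to $N_0$. By subadditivity and \eqref{eq:count},
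\[
N_-(A+\epsilon)\le N_-(Q_T+\eta')+N_0\le N_-(Q).
\]
If $\lambda_l(K(z)+E)\le z$, then $N_-(Q)<l$. Hence $N_-(A+\epsilon)<l$, which is the first implication.

With the sign $-$, the same argument applies to $-A$, $-Q$, $-H(u)$, $-u$ and $-g$. It gives $N_-(-A+\epsilon)\le N_-(-Q)$, and this yields the second implication.

Finally, take $\epsilon=1/8$, $z=5\ge z_++1$ and the sign $+$. Then $u_v\ge g_v\ge1/5$ and $h_v\le1$, and $H(u)$ is positive definite. By \eqref{eq:AQ}, $\hat\bM\preceq\diag(1/u_v+h_vD_v)+\eta'\preceq10$.
\end{proof}

Let $\zeta_l^+(E)$ be defined like $\zeta_l^+$, with $K(z)+E$ in place of $K(z)$. Apply Proposition \ref{prop:compare} at the boundedly many multiples of $\epsilon$ in $\mathcal Z_\epsilon$, which we call grid points. Suppose that $\zeta=\zeta_l^+(E)\le1/\epsilon$. There is a grid point in $[\zeta+\epsilon,\zeta+2\epsilon]$, and the first implication gives $\lambda_l(\bM+E)\le\zeta+3\epsilon$. If $\zeta\ge z_++3\epsilon$, there is also a grid point in $[\zeta-2\epsilon,\zeta-\epsilon]$, and the second implication gives $\lambda_l(\bM+E)\ge\zeta-3\epsilon$. So w.h.p., for all $l$ and $E$,
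\begin{equation}\label{eq:grid}
|\lambda_l(\bM+E)\vee z_+-\zeta_l^+(E)|\le3\epsilon\qquad\text{whenever }\zeta_l^+(E)\le1/\epsilon .
\end{equation}
Now let $E=0$. If $\zeta=\zeta_l^+>1/\epsilon$, then $\zeta=\lambda_l(K(\zeta))$ and $\|K(\zeta)-\bM\|\le11$. Hence $|\sigma_l-\zeta|\le11\epsilon\zeta$. Since $\epsilon$ is arbitrary, the first limit in the theorem follows.

On the left, the same choice of grid points gives $\sigma_l\le\zeta_l^-+3\epsilon$ if $\zeta_l^-\le z_--3\epsilon$, and $\sigma_l\ge\zeta_l^--3\epsilon$ if $\zeta_l^-\ge3\epsilon$. Thus $|\sigma_l\wedge z_--\zeta_l^-|\le3\epsilon$ in all cases, which proves the second limit. The statements for $l=o(n)$ and $p-l=o(n)$ follow from Lemma \ref{lem:MP}.

\subsubsection{Eigenvectors}
Let $l$ be $\Delta$-isolated, and write $\zeta=\zeta_l^+$ and $\phi=\phi_l$. Since $K$ is nonincreasing,
\[
\lambda_{l-1}(K(\zeta))\ge\zeta_{l-1}^+\ge\zeta+\Delta\quad(\text{if }l>1),\qquad\lambda_{l+1}(K(\zeta))\le\zeta_{l+1}^+\le\zeta-\Delta .
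\]
So $\zeta$ is a simple eigenvalue of $K(\zeta)$ with gap at least $\Delta$. Also $\|\phi\|\le1$. Below, implied constants depend only on $\Delta$. We have $\zeta\ge z_++\Delta$, and w.h.p.\ $\max_vD_v\le4$, so the first two derivatives of $K$ are $O(1)$ on $[\zeta,\infty)$.

Fix a small $s>0$. Let $E=s\,\mathbf e_o\mathbf e_o^*$ and $s'=s|\phi(o)|^2$. By \eqref{eq:pert} and the normalization of $\phi$,
\[
\lambda_l\big(K(\zeta+s')+E\big)=\zeta+\frac{s'(\|\phi\|^2-1)+s|\phi(o)|^2}{\|\phi\|^2}+O(s^2)=\zeta+s'+O(s^2).
\]
The function $z-\lambda_l(K(z)+E)$ has slope at least one. Therefore
\[
\zeta_l^+(E)=\zeta+s|\phi(o)|^2+O(s^2).
\]
By the eigenvalue part of the theorem, w.h.p.\ every such $\sigma_l$ is at distance at least $\Delta/2$ from the other eigenvalues of $\bM$. So \eqref{eq:pert} also gives
\[
\lambda_l(\bM+E)=\sigma_l+s|\mathbf v_l(\bM)(o)|^2+O(s^2).
\]
Apply \eqref{eq:grid} with $\epsilon=s^2$, once with this $E$ and once with $E=0$. Comparing the two expansions, we find that w.h.p.\ $|\mathbf v_l(\bM)(o)|^2=|\phi(o)|^2+O(s)$ for all $o$ and all $\Delta$-isolated $l$. Up to a phase, the restriction of $\mathbf v_l(\bM)$ to the rows is $\mathbf v_l(\Sigma)/\sqrt2$. Letting $s\to0$ completes the proof. \qed

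\subsection{Proof of Theorem \ref{thm:heavy}}

\subsubsection{Eigenvalues}
In case (i) let $c_n=\inf\{r:\Pro(|x|>r)\le1/(pd)\}$. The points $|m_{i_lj_l}|/c_n$ then converge to a Poisson process with mean $r^{-\alpha}$ on $(r,\infty)$. In case (ii) let $c_n=(\log(nd)/c_0)^{1/\beta}$. The expected number of entries above $rc_n$ is $(nd)^{1-r^\beta+o(1)}$, so $|m_{i_lj_l}|/c_n\toP1$. In both cases put $b=2\max(\sqrt d,c_n)$. Passing to a subsequence, we may assume that $c_n=o(b)$ or $c_n\asymp b$.

We will choose $\delta$ so that $\delta b\to\infty$ and, for each fixed $l$,
\begin{equation}\label{eq:claim}
\max_v|D_v-a_v|=o_P(b^2),\qquad\lambda_l(\bM')=|m_{i_lj_l}|+o_P(b).
\end{equation}
Assume this for the moment. Then $\ar\sim d$ and $\ac\sim\rho d$. With probability bounded away from zero, all squared row norms are at most $d+c_n^2+o(b^2)\le b^2$, so \eqref{A1} holds. Condition \eqref{A2} holds because
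\begin{equation}\label{eq:center}
d\,|\E x\one_{\{|x|\le b\}}|\le\frac db\,\E|x|^2\one_{\{|x|>b\}}=o(b).
\end{equation}
Let $K_0(z)=\bM'+\diag(h_va_v)$. For each $\epsilon>0$ we have $\|K(z)-K_0(z)\|=o_P(b)$, uniformly in $z\ge z_++\epsilon b$. By the slope bound, replacing $K$ with $K_0$ changes $\zeta_l^+$ by $o_P(b)$. By \eqref{eq:ident}, the matrix $z-K_0(z)=\diag(1/g_v)-\bM'$ is congruent to $I-t(z)^{-1/2}\bM'$. So $\lambda_l(K_0(z))\ge z$ if and only if $\lambda_l(\bM')^2\ge t(z)$. By \eqref{eq:t}, $z$ is an increasing $1$-Lipschitz function of $\sqrt t$ for $t\ge\sqrt{\ar\ac}$. Hence
\[
\zeta_l^+=\sqrt{dF(t_l\vee\sqrt\rho)}+o_P(b).
\]
The main term is at least $\max(\sqrt d,|m_{i_lj_l}|)$, so the ratio of $b$ to it is tight. Theorem \ref{thm:main} now gives the eigenvalue statement. It remains to prove \eqref{eq:claim}.

\smallskip\noindent\textit{$\bullet$ Case {\normalfont(i)}.}
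Take $\delta=(\log n)^{-1/3}$ and $b_0=bn^{-1/(4\alpha)}$, so that $b_0\to\infty$. Potter's bounds give $n\Pro(|m|>b_0)\le n^{-3/4+o(1)}$. Hence w.h.p.\ no row or column has two entries above $b_0$. In that case the nonzero singular values of $M'$ are the moduli of its nonzero entries, which gives the second part of \eqref{eq:claim}. The entries of modulus at most $b_0$ contribute $a_v+o(d)$ to $D_v$ on average. By Bernstein's inequality, their contribution deviates from its mean by more than $\eta b^2$ with probability at most $2\exp(-cn^{1/(2\alpha)})$. The one remaining entry contributes at most $\delta^2b^2$. This proves the first part.

\smallskip\noindent\textit{$\bullet$ Case {\normalfont(ii)}.}
Let $\delta$ be any admissible sequence. Fix $A>0$ and put $s=Ab^{-2}\log n$. Since $b^\beta\ge c_0^{-1}\log n$ and $\delta^{2-\beta}\to0$, we have $sr^2\le c_0r^\beta/2$ for $0\le r\le\delta b$. Therefore
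\[
\E e^{\pm s(D_v-a_v)}\le\exp\big(ds^2\,\E|x|^4e^{c_0|x|^\beta/2}\big)=n^{o(1)},
\]
where we used $d\le b^2$ and $b^2\gg\log n$. Thus $\Pro(|D_v-a_v|>\eta b^2)\le n^{-A\eta+o(1)}$. As $A$ is arbitrary, the first part of \eqref{eq:claim} follows.

If $c_n=o(b)$, let $\delta\to0$ so slowly that $M'=0$ w.h.p. The second part is then clear. If $c_n\asymp b$, then $d\le C(\log n)^{2/\beta}$, and we take $\delta=(\log n)^{-1/3}$. Fix $0<\epsilon<1/2$ and $c_0/(1+\epsilon)<c_1<c_0$. Then
\[
q_1:=n\,\E e^{c_1|m|^\beta}\one_{\{|m|>\delta b\}}\le Cd\,e^{-c(\delta b)^\beta}\to0 .
\]
In particular $G$ is w.h.p.\ a forest. The complete bipartite graph has at most $2n(4n)^k$ subtrees with $k$ edges. By Markov's inequality, the expected number of subtrees of $G$ with $\sum_e|m_e|^\beta\ge(1+\epsilon)c_n^\beta$ is at most
\[
2n\,e^{-c_1(1+\epsilon)c_n^\beta}\sum_{k\ge1}(4q_1)^k\to0 .
\]
So w.h.p.\ the block of $M'$ on each component of $G$ has norm at most
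\[
\Big(\sum_e|m_e|^2\Big)^{1/2}\le\Big(\sum_e|m_e|^\beta\Big)^{1/\beta}\le(1+\epsilon)^{1/\beta}c_n ,
\]
and the $l$ largest entries lie in different components. Hence $|m_{i_lj_l}|\le\lambda_l(\bM')\le(1+\epsilon)^{1/\beta}c_n$. This finishes the proof of \eqref{eq:claim}.

\subsubsection{Eigenvectors}
Consider case (i). If $c_n=o(b)$, the event $\{t_l>\sqrt\rho+\epsilon\}$ has vanishing probability. So let $c_n\asymp b$. The points of the limiting Poisson process are distinct. Hence the probability that this event occurs and $l$ is not $\Delta$-isolated tends to zero as $n\to\infty$ and then $\Delta\to0$.

The matrix $K(z)$ is w.h.p.\ block diagonal with blocks of size at most two. On the event above, the block of $z-K(z)$ indexed by $\{i_l,j_l\}$ is singular at a point within $o_P(b)$ of $\zeta_l^+$. If $l$ is $\Delta$-isolated, that point is $\zeta_l^+$ itself. By the normalization of $\phi_l$, the number $|\phi_l(i_l)|^2$ is the residue at $\zeta_l^+$ of the $(i_l,i_l)$ entry of $(z-K(z))^{-1}$. Replacing $K$ by $K_0$ in this $2\times2$ computation changes the result by $o_P(1)$. For $K_0$ the entry is $1/[\gc(z)(t(z)-|m_{i_lj_l}|^2)]$. By \eqref{eq:t}, its residue is
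\[
\frac1{\gc\,\partial_zt}=\frac{t^2-\ar\ac}{2t(t+\ac)}\qquad\text{at }t=|m_{i_lj_l}|^2 .
\]
The claim follows from the last part of Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:light}}
For a row $v$ and every real $s$,
\begin{equation}\label{eq:mgf}
d^{-1}\log\E e^{sd\tau_v}\to\E e^{s|x|^2}-1-s .
\end{equation}
The case $s=1$ shows that \eqref{A1} holds with $b=C\sqrt d$ for a large constant $C$. Condition \eqref{A2} follows from \eqref{eq:center}, and it is trivial for $m=y-d/n$. The moment assumption gives $\max_{i,j}|m_{ij}|=o_P(\sqrt{\log n})$. We may thus choose $\delta$ so that $M'=0$ w.h.p. Then $\ar\sim d$, $\ac\sim\rho d$ and $D_v-a_v=d(\tau_v+o(1))$. The matrix $K(z)$ is diagonal, with
\[
z-K(z)_{vv}=h_v\big(t(z)-(D_v-a_v)\big).
\]

On $(z_+,\infty)$ we have $h_v>0$, and $t(z)$ increases from $\sqrt{\ar\ac}$ to $\infty$. So $\lambda_l(K(z))\ge z$ exactly when at least $l$ vertices satisfy $D_v-a_v\ge t(z)$.

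On $(0,z_-)$, $t(z)$ increases from $-\ar$ to $-\sqrt{\ar\ac}$, and $\gr<0<\gc$. Columns then have $K(z)_{vv}\le0<z$. So $\lambda_{p+1-l}(K(z))\ge z$ exactly when at least $p+1-l$ rows satisfy $D_v-a_v\ge t(z)$. In view of \eqref{eq:t}, the first two limits follow from Theorem \ref{thm:main}.

By \eqref{eq:mgf} and the G\"artner--Ellis theorem, the variable $\tau_v$ of a row satisfies a large deviation principle with speed $d$ and rate function $J$. This function is convex and vanishes at $0$. There are $p=n^{1+o(1)}$ independent rows, so the largest and smallest of their $\tau_v$ converge in probability to $t_+$ and $t_-$. For a column the rate function is $\rho J(t/\rho)$, which is at least $J(t)$ by convexity. Hence $\tau_1^\pm\toP t_\pm$. Lemma \ref{lem:MP} removes the truncation at the bulk edges. \qed

\section{Hermitian matrices}\label{sec5}

Let $M_n$ be an $n\times n$ Hermitian matrix whose entries above the diagonal are independent copies of $m$. We assume \eqref{A1}, read as a condition on $n$ independent copies of $m$, and \eqref{A2}. We also assume that $\max_i|m_{ii}|=o_P(b)$. By Lemma \ref{lem:rows}(a), this is automatic if the diagonal entries have the law of $m$.

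Define $M'$ and $D_1,\dots,D_n$ from the off-diagonal entries as before, and let $a=n\E|m|^2\one_{\{|m|\le\delta b\}}$. For $z>2\sqrt a$ put
\[
K(z)=M'+g(z)\diag(D_i),\qquad g(z)=\frac2{z+\sqrt{z^2-4a}} .
\]
Define $\zeta_l^+$, $\Delta$-isolated indices and $\phi_l$ as in Section \ref{sec2}, with $z_+=2\sqrt a$ and $p=n$.

\begin{theorem}
Under these assumptions,
\[
\max_{1\le l\le n}\frac{|\lambda_l(M_n)\vee2\sqrt a-\zeta_l^+|}{b+\zeta_l^+}\toP0 .
\]
For $l=o(n)$ one may replace $\lambda_l(M_n)\vee2\sqrt a$ by $\lambda_l(M_n)$. For fixed $\Delta>0$ we have $\max_i\big||\mathbf v_l(M_n)(i)|^2-|\phi_l(i)|^2\big|\toP0$, uniformly over the $\Delta$-isolated indices $l$.
\end{theorem}

\begin{proof}
Deleting the diagonal changes all eigenvalues by $o_P(b)$, and the eigenvectors of isolated eigenvalues by $o_P(1)$. We then follow Sections \ref{sec3} and \ref{sec:pfmain} on the complete graph with $V=\{1,\dots,n\}$, with $M_n$ in place of $\bM$, $a_v=a$ and $g_v=h_v=g$. Note that $\E D_v=(1-1/n)a$.

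The independence of distinct rows, or of distinct columns, was used twice. In both places we use Finner's inequality \cite{Fin} instead. It states that if the edges of a graph carry independent variables, and each $f_v\ge0$ depends only on the edges at $v$, then $\E\prod_vf_v\le\prod_v(\E f_v^2)^{1/2}$. With $f_v=\bar u_v^2$ this is \eqref{eq:CS}. With $f_w=e^{sZ_w}$, it shows that the sum over $W$ in \eqref{eq:few} obeys the square root of the bound \eqref{eq:chernoff}. This is enough for the union bound over $v$.

Two further changes are needed. Proposition \ref{prop:compare} now gives only $\hat M\preceq10$, and we apply it to $-M_n$ as well to get $\|\hat M\|\le10$. In Lemma \ref{lem:MP}, only the lower bound is needed, and the semicircle law under Lindeberg's condition \cite[Theorem 2.9]{BS} replaces the Marchenko--Pastur law. The remaining steps are unchanged.
\end{proof}

\end{document}
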